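\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title[Automata and differential equations for words]{Automata and differential equations for pattern avoidance in words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The words on $k$ letters that avoid a pattern $p$ are recognized by a finite automaton introduced by Br\"and\'en and Mansour. We study this automaton as $k$ grows. We prove that for $p=12121$, and for almost every single pattern when repeated letters are allowed, the generating function of the avoiding words by length and alphabet size satisfies no algebraic differential equation, ordinary or partial. The obstruction is that the inverse Ackermann function enters the asymptotic number of avoiding words. We also solve, for permutation patterns, the problems of Br\"and\'en and Mansour on the numbers of states and simple paths of the automaton. For almost all permutations of length $d$ and all $k\ge 2d$, both numbers are $\exp(2^{\Theta(d)}k)$.
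\end{abstract}
\maketitle

\noindent{\sc 2020 Mathematics Subject Classification}: 05A05, 05A15, 12H05, 68Q45.

\section{Introduction}

This paper asks whether the words avoiding a given pattern can be counted by a formula that is valid for all alphabets at once. Such formulas are known for several short patterns, and for a fixed alphabet the transfer matrix method always produces one. We show that for almost every pattern the numbers obey no linear recurrence with polynomial coefficients, and their generating function no algebraic differential equation. We also determine how large the transfer matrix is for a typical permutation pattern.

A {\em pattern} is a word $p=p_1\cdots p_\ell$ whose set of letters is $[d]=\{1,\dots,d\}$ for some $d$. It is a {\em permutation pattern} if $\ell=d$. A word {\em contains} $p$ if it has a subsequence order-isomorphic to $p$, with equal letters matching equal letters, and {\em avoids} $p$ otherwise. Write $[k]^n(p)$ for the set of words of length $n$ over $[k]$ that avoid $p$, and put
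$$
f_k(x)=\sum_{n\ge0}|[k]^n(p)|\,x^n,\qquad F_p(x,y)=\sum_{k\ge0}f_k(x)\,y^k .
$$

Burstein \cite{Bur} counted the words avoiding a permutation of length three, and Regev \cite{Reg} found the asymptotics for the increasing patterns. Br\"and\'en and Mansour \cite{BM} introduced an automaton $\Au(p,k)$ accepting the words over $[k]$ that avoid $p$. They deduced that $f_k$ is rational and that, for $k\ge d\ge2$,
\begin{equation}\label{asy}
|[k]^n(p)|\sim C(p,k)\,n^{M(p,k)}(d-1)^n\qquad(n\to\infty)
\end{equation}
for some integer $M(p,k)$ and some $C(p,k)>0$. For the increasing pattern, Regev's exponent is $(d-1)(k-d+1)$. They also showed that $F_{123}$ is algebraic.

For permutations, Noonan and Zeilberger \cite{NZ} conjectured that every finite set of forbidden patterns gives a D-finite generating function. Garrabrant and Pak \cite{GP} disproved this with a large set of patterns of length $80$. Sets of two or three patterns with differentially transcendental generating functions have been found recently; see Wang and Zhong \cite{WZ} and the work of Nistal cited there. We show that for words a single pattern suffices, and that this behavior is the rule.

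Call $p$ {\em interlaced} if it has a subsequence $ababa$ with $|a-b|=1$. The shortest examples are $12121$ and $21212$.

\begin{theorem}\label{main1}
If $p$ is interlaced, then the partial derivatives $\partial_x^i\partial_y^jF_p$, $i,j\ge0$, are algebraically independent over $\C(x,y)$. The proportion of patterns of length $\ell$ that are not interlaced is exponentially small in $\ell$.
\end{theorem}

The proof needs no expression for $F_p$. Using Davenport--Schinzel sequences we show that $M(p,k)/k$ tends to infinity, but more slowly than any power of $k$. We then show that no differential equation permits such growth.

Our second theorem concerns the automaton itself. Br\"and\'en and Mansour \cite[Section 5.1]{BM} asked for estimates of its numbers of states and of simple paths. They found that the increasing pattern gives $\binom{k}{d-1}+1$ states. The closest later work that we know is by Berendsohn \cite{Ber}, who proved that detecting a fixed non-monotone permutation in a streamed sequence requires a linear number of bits.

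\begin{theorem}\label{main2}
There are constants $c,C>0$ such that the following holds for all but $o(d!)$ permutations $p\in S_d$. For every $k\ge2d$, the number of states and the number of simple paths of $\Au(p,k)$ both lie between
$$
\exp(2^{cd}k)\quad\text{and}\quad\exp(2^{Cd}k).
$$
For every $p\in S_d$ and $k\ge d\ge2$, both numbers are at most $\exp(2^{Cd\log^2d}k)$.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{def} recalls the automaton and bounds the length of its simple paths. Section \ref{transfer} relates the exponent in \eqref{asy} to the poles of $f_k$ and proves a criterion for differential transcendence. Theorem \ref{main1} is proved in Section \ref{inter} and Theorem \ref{main2} in Section \ref{perm}. Section \ref{open} describes what remains open.

\section{Definitions and preliminary results}\label{def}

Throughout, $p$ has length $\ell$ and $d\ge2$ distinct letters. When speaking of the automaton we assume $k\ge d$.

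\begin{definition}[\cite{BM}]
For $v,w\in[k]^*$ write $v\sim w$ if, for each $r\in[k]^*$, the words $vr$ and $wr$ either both avoid or both contain $p$. The states of $\Au(p,k)$ are the equivalence classes. The initial state is the class of the empty word, and the edge labelled $a$ leads from the class of $w$ to that of $wa$. A state is {\em final} if its words avoid $p$. A {\em simple path} is a path without loops from the initial state to a final state.
\end{definition}

We call the word read along a simple path {\em reduced}. Thus a word is reduced if it avoids $p$ and no two consecutive prefixes of it are equivalent. Deleting the loops from a path shows that every final state contains a reduced word. A final state has at most $d-1$ loops, because the labels of $d$ loops could be arranged into a copy of $p$ \cite[Lemma 2.4]{BM}.

For $s\ge d$, let $g(k,s)$ be the largest $t$ such that some $p$-avoiding word over $[k]$ is a concatenation of $t$ factors, each having at least $s$ distinct letters. If $\ell$ factors have $d$ letters in common, then the word contains $p$. Hence
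\begin{equation}\label{pigeon}
g(k,s)\le \ell\binom kd .
\end{equation}

The next lemma uses a familiar idea from the study of Simon's congruence, see \cite{KKS}: a letter that creates no new short subsequence is redundant.

\begin{lemma}\label{blocks}
Let $s\ge d$. Every reduced word is a concatenation of at most $g(k,s)+1$ factors, each having at most $s$ distinct letters and length at most $\ell^22^s$.
\end{lemma}
\begin{proof}
Repeatedly cut off the shortest prefix with $s$ distinct letters. This gives at most $g(k,s)$ factors and a remainder with fewer than $s$ distinct letters.

To bound the lengths, let $\Sigma(w)$ be the set of nonempty subsequences of $w$ that are order-isomorphic to a factor of $p$. Such a subsequence is determined, as a word, by that factor and by its own set of letters. So $|\Sigma(w)|\le\ell^22^s$ if $w$ has at most $s$ distinct letters. If $\Sigma(wa)=\Sigma(w)$, then $vwa\sim vw$ for every $v$, because the part of an occurrence of $p$ that lies in $wa$ can also be found in $w$. Hence $\Sigma$ grows strictly along the prefixes of any factor of a reduced word.
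\end{proof}

Let $\alpha$ be the inverse Ackermann function. We only use that $\alpha(k)\to\infty$ and $\alpha(k)=O(\log\log k)$. A word is {\em $d$-sparse} if equal letters in it are at least $d$ positions apart. Let $\lambda(k)$ be the greatest length of a $2$-sparse word over $[k]$ with no subsequence $ababa$, $a\ne b$.

\begin{theorem}[Hart and Sharir \cite{HS}]\label{hs}
We have $\lambda(k)=\Theta(k\alpha(k))$.
\end{theorem}

\begin{theorem}[Klazar \cite{K92}]\label{kl}
Fix $d$ and $\ell$. A $d$-sparse word over $[k]$ that has no subsequence $(b_1\cdots b_d)^\ell$ with $b_1,\dots,b_d$ distinct has length at most $k\,2^{\alpha(k)^{O(1)}}$.
\end{theorem}

\begin{corollary}\label{depth}
For a fixed pattern $p$, every simple path in $\Au(p,k)$ has length at most $k\,2^{\alpha(k)^{O(1)}}=k^{1+o(1)}$.
\end{corollary}
\begin{proof}
Take an avoiding word with $g(k,d)$ factors, each having at least $d$ distinct letters. From each factor in turn choose a letter different from the previous $d-1$ choices. The resulting word is $d$-sparse and avoids $p$. It has no subsequence $(b_1\cdots b_d)^\ell$, since that word contains every word of length $\ell$ on its letters. Thus Theorem \ref{kl} bounds $g(k,d)$, and we apply Lemma \ref{blocks} with $s=d$.
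\end{proof}

\section{Transfer matrices and differential equations}\label{transfer}

Group the avoiding words by the simple path that remains when their loops are deleted. As in \cite[Theorem 3.2]{BM}, this gives the finite sum
\begin{equation}\label{paths}
f_k(x)=\sum_{w\text{ reduced}}x^{|w|}\prod_{i=0}^{|w|}\frac1{1-l_i(w)x},
\end{equation}
where $l_i(w)\le d-1$ is the number of loops at the state reached after $i$ letters of $w$. All terms are positive for $0<x<1/(d-1)$, so their leading parts at $1/(d-1)$ do not cancel. Comparing with \eqref{asy}, we obtain the following.

\begin{lemma}\label{pole}
The function $f_k$ has a pole of order $M(p,k)+1$ at $1/(d-1)$, and $M(p,k)$ is at most the length of a longest simple path.
\end{lemma}

A standard way to show that a series $\sum f_k(x)y^k$ is not D-finite is to show that the poles of the $f_k$ have infinitely many accumulation points; see \cite{Rec}. By \eqref{paths} our functions have only finitely many poles in all, so we use the orders of the poles instead. The linearization in the next proof goes back to Maillet \cite{Mai}. Sibuya and Sperber \cite{SS} proved related non-archimedean growth bounds for ordinary differential equations. The second hypothesis below is what lets us treat partial differential equations.

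Fix $x_0\in\C$. For $f\in\C(x)$ put $\pol f=m$ if the Laurent expansion of $f$ at $x_0$ begins with a nonzero multiple of $(x-x_0)^{-m}$, and put $\pol0=-\infty$.

\begin{theorem}\label{crit}
Let $F=\sum_{k\ge0}f_ky^k$ with arbitrary $f_k\in\C(x)$, and let $m_k=\pol f_k$. Suppose that
$$
\limsup_{k\to\infty}\frac{m_k}{k}=\infty\qquad\text{and}\qquad m_k\le k^{1+o(1)}.
$$
Then the series $\partial_x^i\partial_y^jF$, $i,j\ge0$, are algebraically independent over $\C(x,y)$.
\end{theorem}
\begin{proof}
Put $\xi=(x-x_0)\partial_x$ and $\theta=y\partial_y$, and note that $\pol(\xi f)\le\pol f$. The operators $\xi^i\theta^j$ and $\partial_x^i\partial_y^j$ are related by an invertible triangular transformation over $\C(x,y)$. So if the theorem fails, there is a nonzero polynomial $P$ in variables $Z_{ij}$, with coefficients in $\C[x,y]$, such that $P[F]=0$. Here $P[F]$ is the value of $P$ at $Z_{ij}=\xi^i\theta^jF$.

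Choose $P$ of least total degree in the $Z_{ij}$, and let $P_{ij}=\partial P/\partial Z_{ij}$. By minimality, some $P_{ij}[F]$ is nonzero. Let $h$ be the least exponent of $y$ that occurs in any $P_{ij}[F]$, and let $a_{ij}\in\C(x)$ be the coefficient of $y^h$ in $P_{ij}[F]$. Write $F=A+G$ with $A=\sum_{k\le h+1}f_ky^k$. Taylor's formula gives
\begin{equation}\label{taylor}
0=P[A]+\sum_{i,j}P_{ij}[A]\,\xi^i\theta^jG+R[G],
\end{equation}
where $R$ has coefficients in $\C(x)[y]$ and all its monomials have degree at least two. Moreover $P_{ij}[A]\equiv P_{ij}[F]$ modulo $y^{h+2}$.

Since $P[A]$ is a polynomial in $y$, for large $k$ the coefficient of $y^{k+h}$ in \eqref{taylor} expresses
\begin{equation}\label{lin}
\sum_{i,j}a_{ij}k^j\xi^if_k
\end{equation}
as a sum of terms of the form
\begin{equation}\label{term}
b\prod_{r=1}^s k_r^{\,j_r}\,\xi^{i_r}f_{k_r}.
\end{equation}
Here $b$ lies in a finite subset of $\C(x)$ that does not depend on $k$, and each $k_r\ge h+2$. Either $s=1$ and $k_1\le k-1$, or $s\ge2$ and $\sum k_r\le k+h$. Put $\omega(k)=k-h-1$. In both cases
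\begin{equation}\label{weight}
\omega(k_r)\ge1\qquad\text{and}\qquad\sum_{r=1}^s\omega(k_r)\le\omega(k)-1 .
\end{equation}

The ratios $\rho_k=m_k/\omega(k)$, $k\ge h+2$, are unbounded above. From now on let $k$ tend to infinity through the indices at which $\rho_k$ is positive and exceeds all earlier ratios. Then $\rho_k\to\infty$. If $B$ is an upper bound for the numbers $\pol b$, then by \eqref{weight} each term \eqref{term} has pole order at most
\begin{equation}\label{right}
B+\rho_k(\omega(k)-1)=m_k+B-\rho_k .
\end{equation}

We now compute the pole order of \eqref{lin}. Let $E=\max\pol a_{ij}$, and let $\beta_{ij}$ be the coefficient of $(x-x_0)^{-E}$ in $a_{ij}$. The polynomial $Q(X,Y)=\sum\beta_{ij}X^jY^i$ is nonzero. The coefficient of $(x-x_0)^{-m_k-E}$ in \eqref{lin} is $Q(k,-m_k)$ times the leading Laurent coefficient of $f_k$. Let $N$ be the degree of $Q$, let $Q_N$ be its homogeneous part of degree $N$, and put $\tau=m_k/k$. Since $\tau\le k^{o(1)}$, we have
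$$
Q(k,-m_k)=k^NQ_N(1,-\tau)+o(k^N).
$$
The polynomial $Q_N(1,Y)$ is nonzero and $\tau\to\infty$, so $|Q_N(1,-\tau)|$ is eventually bounded away from zero. Hence $Q(k,-m_k)\neq0$ eventually, and \eqref{lin} has pole order exactly $m_k+E$. By \eqref{right} this gives $\rho_k\le B-E$, a contradiction.
\end{proof}

\section{The interlaced patterns}\label{inter}

The exponent $M(p,k)$ of an interlaced pattern lies in the range covered by Theorem \ref{crit}.

\begin{theorem}\label{exponent}
If $p$ is interlaced, then
$$
\lambda(k-d+2)-1\le M(p,k)\le k\,2^{\alpha(k)^{O(1)}} .
$$
In particular $M(p,k)=\Omega(k\alpha(k))$.
\end{theorem}
\begin{proof}
The upper bound follows from Lemma \ref{pole} and Corollary \ref{depth}.

For the lower bound, suppose that the values $v$ and $v+1$ form an alternation of length five in $p$. Let $I=\{v,v+1,\dots,v+k-d+1\}$ and $O=[k]\setminus I$. Thus $O$ consists of the $v-1$ smallest and the $d-v-1$ largest letters, and $|O|=d-2$. Let $a_1\cdots a_N$ be a $2$-sparse word over $I$ with no alternation of length five, where $N=\lambda(k-d+2)$. Consider the words
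\begin{equation}\label{family}
a_1u_1\,a_2u_2\cdots a_Nu_N,\qquad u_i\in(O\cup\{a_i\})^* .
\end{equation}

In an occurrence of $p$, the letter playing $v$ has at least $v-1$ letters below it, and the letter playing $v+1$ has at least $d-v-1$ letters above it. So both lie in $I$. But the restriction of \eqref{family} to $I$ arises from $a_1\cdots a_N$ by repeating letters in place, and so has no alternation of length five. Hence all the words \eqref{family} avoid $p$.

Since $a_i\ne a_{i+1}$, a word \eqref{family} determines $u_1,\dots,u_N$. Therefore
$$
f_k(x)\ge\left(\frac{x}{1-(d-1)x}\right)^N\qquad\text{for }0<x<\frac1{d-1},
$$
and Lemma \ref{pole} gives $M(p,k)+1\ge N$. The last assertion follows from Theorem \ref{hs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{pole} and Theorem \ref{exponent}, we may apply Theorem \ref{crit} to $F_p$ with $x_0=1/(d-1)$. This proves the first assertion.

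A pattern of length $\ell$ is an ordered partition of its $\ell$ positions. So patterns have the exponential generating function $1/(2-e^z)$, and there are $\Theta(\ell!\,(\log2)^{-\ell})$ of them. Group the values in pairs $\{1,2\},\{3,4\},\dots$, with at most one value left over. If the pattern is not interlaced, then its restriction to a pair is never order-isomorphic to $12121$. The exponential generating function of such patterns is therefore bounded coefficientwise by
$$
\frac{e^z}{1-T(z)},\qquad\text{where}\quad T(z)=(e^z-1)^2-\frac{z^5}{5!}.
$$
The entire function $T$ has nonnegative coefficients and $T(\log 2)<1$. Hence this series converges at some $z>\log2$, which proves the second assertion.
\end{proof}

\begin{corollary}
Let $p$ be interlaced. There is no relation
$$
\sum_{i,j=0}^NP_{ij}(n,k)\,\bigl|[k+j]^{n+i}(p)\bigr|=0,
$$
with polynomials $P_{ij}$ not all zero, that holds for all sufficiently large $n$ and $k$.
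\end{corollary}
\begin{proof}
After shifting the indices we may assume that the relation holds for all $n,k\ge0$. Multiply it by $x^ny^k$ and sum. The result is a nontrivial linear differential equation for $F_p$, with boundary terms coming from finitely many values of $k$ and finitely many values of $n$. These terms are rational functions, because each $f_k$ is rational and $|[k]^n(p)|$ is a polynomial in $k$ for fixed $n$. This contradicts Theorem \ref{main1}.
\end{proof}

\section{The permutation patterns}\label{perm}

In this section $p\in S_d$. We say that a statement holds for {\em almost all} $p$ if it fails for only $o(d!)$ of them as $d\to\infty$. All implied constants are absolute.

\subsection{The upper bound}
Let $P$ be the matrix with ones at the positions $(i,p_i)$. A $0$--$1$ matrix {\em avoids} $P$ if none of its $d\times d$ submatrices has ones at all these positions. Let $\ex(n,P)$ be the greatest number of ones in such an $n\times n$ matrix. We use the following known results.

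\begin{itemize}
\item[(A)] We have $\ex(n,P)\le\gamma n$ with $\gamma=3d\,2^{8d}$. This is the Marcus--Tardos theorem \cite{MT} with Fox's constant \cite{Fox}.
\item[(B)] At most $2^{O(\gamma n)}$ matrices of size $n\times n$ avoid $P$. This follows from (A) by Klazar's argument \cite{K00}; see also \cite[Section 4]{Fox}.
\item[(C)] Let $1/u<q<1$ and $\ex(u,P)<qu^2$. Then a matrix that avoids $P$, has $u^2$ columns and has at least $u$ ones in each row has at most $u^{\lceil-\log u/\log q\rceil}$ rows \cite[Section 3]{CK}.
\item[(D)] For almost all $p$, no $4d\times4d$ matrix with at most $d^{5/4}$ zeros avoids $P$. The results of \cite[Sections 2 and 4]{CK} allow $d^{4/3-o(1)}$ zeros.
\end{itemize}

To a factorization of a word we attach its {\em incidence matrix}, whose rows are the factors in order and whose columns are the letters. If the word avoids $p$, then this matrix avoids $P$.

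Put $u=4d$ and $H=g(u^2,u)\ge1$. By \eqref{pigeon}, and by (C) and (D) with $q=1-d^{-3/4}/16$, we have
\begin{equation}\label{H}
\log H=\begin{cases}O(d\log d)&\text{for every }p,\\ O(d^{3/4}\log^2d)&\text{for almost all }p.\end{cases}
\end{equation}

\begin{lemma}\label{square}
There is an integer $J=O(\log d)$ such that $g(k,u)+1\le H^J\gamma^4k$ for all $k$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{sq1}
g(s^2,s)+1\le Hs^2\qquad\text{when } s=u^j,\ j\ge1.
\end{equation}
Regard $[s^2]$ as the set of leaves of a complete ordered $u^2$-ary tree of depth $j$. A factor with at least $s$ distinct letters meets the subtrees of at least $u$ children of some node, since otherwise it would have at most $(u-1)^j$ distinct letters. At most $H$ factors of an avoiding word do this at a given node. Indeed, keep only the letters of these factors that lie below the node, and replace each by the child above it. The resulting word over $[u^2]$ still avoids $p$, because $p$ has no repeated letters. There are fewer than $s^2$ internal nodes, so \eqref{sq1} follows.

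Next, in an avoiding word whose factors each have at least $s$ distinct letters, any $g(s^2,s)+1$ consecutive factors use more than $s^2$ letters. Merging the factors in groups of this size gives
\begin{equation}\label{sq2}
g(k,s)+1\le\bigl(g(s^2,s)+1\bigr)\bigl(g(k,s^2)+1\bigr).
\end{equation}
Finally, if $s>\gamma$ then $g(k,s)+1\le k$, since otherwise the incidence matrix of $k$ factors would contradict (A).

Let $s_i=u^{2^i}$ and let $J$ be least with $s_J>\gamma$. Then $J=O(\log d)$ and $s_J\le\gamma^2$. By \eqref{sq1} and \eqref{sq2},
$$
g(k,u)+1\le k\prod_{i<J}Hs_i^2\le kH^Js_J^2\le H^J\gamma^4k. \qedhere
$$
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main2}]
Let $N=H^J\gamma^4k$. By Lemmas \ref{blocks} and \ref{square}, a reduced word splits into at most $N$ factors, each having at most $u$ distinct letters and length at most $d^22^u$. Pad its incidence matrix with zeros to size $N\times N$. By (B) there are at most $2^{O(\gamma N)}$ choices for this matrix. Given the matrix, there are at most $(u+1)^{d^22^u}$ choices for each factor. The number of simple paths is therefore at most $\exp(2^{O(d)}H^Jk)$, and the number of states exceeds it by at most one. Now use \eqref{H}.
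\end{proof}

\subsection{The lower bound}
We will store an arbitrary subset of a set of size $2^{\Omega(d)}k$ in a word, in such a way that membership of each element can be tested by appending a suffix. To exclude unintended occurrences of $p$ we need some rigidity.

Let $\e=10^{-6}$ and $D=\lfloor\e d\rfloor$. Let $q(v)$ be the position of the value $v$ in $p$, and call $v$ {\em early} if $q(v)\le D$. An interval $I\subseteq[d]$ with $|I|\ge2$ is {\em loose} if there is a strictly increasing map $\psi$, from the set of values of $I$ that are not early into $I$, such that
$$
0<q(v)-q(\psi(v))\le D\qquad\text{for all $v$ in its domain.}
$$

\begin{lemma}\label{typical}
Almost all $p$ have the following properties.
\begin{itemize}
\item[(i)] At most $D/20$ values lie in loose intervals.
\item[(ii)] At most $D/100$ early values differ by at most $2$ from another early value.
\item[(iii)] No increasing subsequence has length greater than $3\sqrt d$.
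\end{itemize}
\end{lemma}
\begin{proof}
Choose $p$ uniformly at random, with $d$ large.

Suppose that (i) fails. Take a minimal family of loose intervals with the same union as all of them, and keep every second interval. One of the two ways of doing so gives disjoint loose intervals of total length $L\ge D/40$. There are at most $L/2$ of them, so for given $L$ they can be chosen in at most $(2ed/L)^{L/2}2^L$ ways. The maps $\psi$ are determined by their domains and images, and so can be chosen in at most $4^L$ ways.

These maps have no cycles, since they decrease $q$. Reveal the positions of the $L$ values, always that of $\psi(v)$ before that of $v$. Each position has at most $D$ possibilities, as values outside the domains are early. So a given choice is realized with probability at most $D^L(d-L)!/d!\le(e\e)^L$. The probability that (i) fails is thus at most
$$
\sum_{L\ge D/40}\Bigl(8e\e\sqrt{2ed/L}\Bigr)^L\le\sum_{L\ge D/40}\bigl(8e\sqrt{82e\e}\,\bigr)^L\le\sum_{L\ge D/40}2^{-L}=o(1).
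$$

If (ii) fails, there are $j=\lceil D/400\rceil$ disjoint pairs of early values, each with difference at most $2$. This has probability at most $\binom{2d}j\e^{2j}\le(802e\e)^j=o(1)$. Finally, with $j=\lceil3\sqrt d\rceil$, property (iii) fails with probability at most $\binom dj/j!\le(e^2/9)^j=o(1)$.
\end{proof}

Fix $p$ as in Lemma \ref{typical}, with $d$ large, and let $k\ge2d$. By (i) there is an odd number $m=2h+1$ with $D/6\le m\le D/3$ such that
$$
v^*=p_{m+1}\ \text{ lies in no loose interval.}
$$
Call an index $i\le h$ {\em free} if each of the values $p_i$ and $p_{m+1-i}$ lies in $[3,d-2]$ and differs by at least $3$ from every other early value. We then call these two values free as well. By (ii), the number $t$ of free indices satisfies $D/20\le t\le D/6$.

Let $K=\lfloor k/20\rfloor$. Put $n_i=K$ for the smallest free index, $n_i=2$ for the other free indices, and $n_i=1$ for the remaining $i\le h$. The elements of
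$$
\Omega=[n_1]\times\cdots\times[n_h]
$$
are called {\em addresses}. There are $K2^{t-1}$ of them.

For the moment we use real numbers as letters. Let $\delta=1/(4K)$. Write $v^{(b)}=v+b\delta$ if $v$ is free, and $v^{(b)}=v$ otherwise. For $a\in\Omega$ define $z_a\colon[d]\to\mathbb R$ as follows. If $i$ is free and $v\in\{p_i,p_{m+1-i}\}$, put
$$
z_a(v)=v^{(a_i)},\qquad z_a(v\pm1)=v^{(a_i)}\pm\delta/3 .
$$
Put $z_a(v)=v$ for all other $v$. Free values differ by at least $3$, so $z_a$ is well defined and strictly increasing. Write
$$
z_a(p_1)\cdots z_a(p_d)=U_aV_a,\qquad |U_a|=m .
$$
This word is order-isomorphic to $p$. Since no neighbor of a free value is early,
$$
U_a=p_1^{(a_1)}\cdots p_h^{(a_h)}\;p_{h+1}\;p_{h+2}^{(a_h)}\cdots p_m^{(a_1)}.
$$

Given $X\subseteq\Omega$, let $W(a)$ be the one-letter word $p_{h+1}$ if $a\in X$, and the empty word if $a\in\Omega\setminus X$. For $i=h,\dots,1$ define the concatenation
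$$
W(a_1,\dots,a_{i-1})=\prod_{b=1}^{n_i}\Bigl(p_i^{(b)}\;W(a_1,\dots,a_{i-1},b)\;p_{m+1-i}^{(b)}\Bigr).
$$
Let $W_X$ be the word obtained for $i=1$.

\begin{lemma}\label{probe}
The word $W_XV_a$ contains $p$ if and only if $a\in X$.
\end{lemma}
\begin{proof}
The letters $p_i^{(a_i)}$ and $p_{m+1-i}^{(a_i)}$ occur exactly once in $W(a_1,\dots,a_{i-1})$, and the word between them is $W(a_1,\dots,a_i)$. By induction, $U_a$ is a subsequence of $W_X$ if and only if $a\in X$. It therefore suffices to show that every occurrence of $p$ in $W_XV_a$ consists of a copy of $U_a$ in $W_X$ followed by $V_a$.

Write $z=z_a$, and put $z(0)=-\infty$ and $z(d+1)=\infty$. Call a letter of $W_X$ {\em extra} if it does not occur in $U_a$. An extra letter has the form $v^{(b)}$ with $v$ free. It lies strictly between $z(v-2)$ and $z(v-1)$, or strictly between $z(v+1)$ and $z(v+2)$. Hence:
\begin{itemize}
\item[$(*)$] each extra letter lies strictly between $z(w)$ and $z(w+1)$ for some values $w,w+1\in[d]$, neither of which is early.
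\end{itemize}
In particular, $W_X$ and $V_a$ have no letter in common.

Let $\varphi(p_1)\cdots\varphi(p_d)$ be an occurrence of $p$, where $\varphi$ is strictly increasing. Suppose that exactly its first $r$ letters lie in $W_X$. Then $r\ge m$, because $|V_a|=d-m$. For each of the two values $v$ belonging to the smallest free index, the letters $v^{(1)},\dots,v^{(K)}$ occur in $W_X$ once each and in increasing order. Apart from these, $W_X$ has at most $2m$ distinct letters. So Lemma \ref{typical}(iii) gives
$$
r\le2m+6\sqrt d\le D .
$$

Suppose that $r>m$. Then $\varphi(v^*)$ is a letter of $W_X$, while $z(v^*)$ is a letter of $V_a$, so they differ. Let $I$ be the largest interval containing $v^*$ at every point of which $\varphi\ne z$. Then $\varphi(I)$ lies strictly between $z(\min I-1)$ and $z(\max I+1)$. If $I=\{v^*\}$, then $\varphi(v^*)$ is an extra letter between $z(v^*-1)$ and $z(v^*+1)$. This contradicts $(*)$, since $v^*$ is early. Hence $|I|\ge2$.

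Let $v\in I$ be a value that is not early. Then $q(v)>r$, so $\varphi(v)$ is a letter $z(\psi(v))$ of $V_a$, with $\psi(v)\in I$ and $\psi(v)\ne v$. The map $\psi$ is strictly increasing. The occurrence uses $q(v)-r-1$ letters of $V_a$ before this letter and $d-q(v)$ after it, so
$$
q(v)-(r-m)\le q(\psi(v))\le q(v).
$$
Thus $0<q(v)-q(\psi(v))\le D$. This shows that $I$ is loose, contrary to the choice of $v^*$.

Therefore $r=m$, and $\varphi(v)=z(v)$ whenever $q(v)>m$. By $(*)$ and the monotonicity of $\varphi$, the occurrence uses no extra letter. So $\varphi$ and $z$ are increasing maps with the same image, and $\varphi=z$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{main2}]
The words $W_X$ and $V_a$, over all $X$ and $a$, use at most $d+3(2K+4t)\le k$ letters. Relabel these letters inside $[k]$, preserving their order. By Lemma \ref{probe}, different sets $X$ give inequivalent words $W_X$. So $\Au(p,k)$ has at least $2^{K2^{t-1}}$ states, and all states but one are ends of simple paths. Since $K=\lfloor k/20\rfloor$ and $t\ge D/20$, the lower bounds follow.
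\end{proof}

\section{Further results and open problems}\label{open}

\subsection{Further results}
Let $S_p(x,y)$ count the avoiding words whose set of letters is exactly $[k]$, also known as Cayley permutations, by length and by $k$. Then
$$
F_p(x,y)=\frac1{1-y}\,S_p\Bigl(x,\frac y{1-y}\Bigr),
$$
so Theorem \ref{main1} holds for $S_p$ as well. It also holds for $\sum_kf_k(x)y^k/k!$, since Theorem \ref{crit} depends only on the orders of the poles.

Theorem \ref{main2} can be read as a statement about memory. For a typical $p\in S_d$, an optimal deterministic device that reads a word over $[k]$ once and decides whether it contains $p$ uses $2^{\Theta(d)}k$ bits. This cost comes from repeated letters in the text. Indeed, there are at most $(1+L(p))^k$ avoiding words over $[k]$ without repeated letters, where $L(p)$ is the Stanley--Wilf limit, and Geneson \cite{Gen} proved that $\log L(p)\le d^{1/2+o(1)}$.

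\subsection{Open problems}
Our proof of Theorem \ref{main1} does not reach permutation patterns: for these, Lemmas \ref{blocks} and \ref{square} show that all pole orders are $O(k)$.

\begin{problem}
Does $F_p$ fail to be D-finite for almost all permutation patterns $p$?
\end{problem}

The proof also uses both variables in an essential way. For $p=123$ the diagonal sequence $|[n]^n(p)|$ is P-recursive \cite{BM}.

\begin{problem}
Does $|[n]^n(p)|$ fail to be P-recursive for almost all patterns $p$?
\end{problem}

Finally, we do not know whether the factor $\log^2d$ in the last assertion of Theorem \ref{main2} can be removed.

\end{document}
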